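# Slow relaxation in highly polarized pyrochlore paramagnets: exact bounds and a thermal origin

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive exact bounds on spin relaxation in rare-earth pyrochlores described by a master equation with exchange and untruncated dipolar interactions. For any field, dilution, sample size and shape, correlations lengthen the longest single-ion relaxation time at $T\ge20$ K by a factor of at most 1.22 in $\mathrm{Dy_2Ti_2O_7}$ and 7.8 in $\mathrm{Tb_2Ti_2O_7}$. Within this description, the long-lived dipolar domains proposed to explain the slow high field response of these materials cannot exist. We further prove, for any thermal geometry and with an explicit error bound, that all much slower relaxation is heat flow. The resulting susceptibility accounts for the observed dependence on field, frequency and dilution, and its estimated magnitude is consistent with experiment.

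---

Geometrical frustration allows a magnet to remain paramagnetic at temperatures where its spins are strongly correlated [1]. Slow relaxation in such a material is therefore often attributed to the correlations, as it has been with success in spin ice below about 4 K [2,3]. To judge this attribution in other regimes, one needs to know how much slowing a given set of interactions can produce.

An important case is the cooperative paramagnet $\mathrm{Tb_2Ti_2O_7}$ [4]. Ueland *et al.* found that its susceptibility in fields of several tesla depends on frequency below 1 Hz, and reported slow relaxation at temperatures above 20 K [5]. The saturation peak in $\chi'(T)$ is smaller than the dc peak and lies at a higher temperature, yet it hardly changes between 10 Hz and 10 kHz. A similar difference between ac and dc data occurs in $\mathrm{Dy_2Ti_2O_7}$, and dilution with Y or Lu removes it in both materials. These authors proposed that dipolar interactions create polarized regions with large barriers to spin reversal. Slow relaxation in a field has since been reported in related oxides [6].

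Existing theory does not settle this proposal. Bounds on relaxation times that use the absolute values of the couplings [7] fail for dipoles, because $\sum r^{-3}$ diverges with sample size. Bounds that retain the signs are known for Ising spins [8]. The recent one of Guo, Spielman and Zhang requires only the largest eigenvalue of the matrix of hyperbolic tangents of the couplings, and has extensions to multistate models such as the Potts antiferromagnet [9]. $\mathrm{Tb^{3+}}$, however, has thirteen crystal field (CF) levels with noncollinear moments. Heat flow has long been known as another source of dispersion [10,11], and Li *et al.* have recently analyzed it with a thermal circuit [12]. That analysis assigns one temperature to the spins and another to the lattice, so it assumes the absence of the slow collective modes in question.

Here, we extend the Ising criterion of Ref. [9] to arbitrary levels and pair energies, and evaluate it for the full dipolar interaction. To our knowledge, this gives the first size-independent upper bounds on cooperative slowing in these materials. We then show that spin relaxation and heat flow separate exactly, without assuming a spin temperature or a uniform lattice temperature. Together, these results determine the form of the entire slow response.

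We set $k_B=1$ and $\beta=1/T$, and measure lengths in nearest neighbor distances. The ions occupy any finite subset of the pyrochlore lattice. A polycrystal is treated as a union of such subsets separated by at least the second neighbor distance, $\sqrt3$. Ion $i$ occupies an eigenstate $a_i$ of its CF and Zeeman Hamiltonian, with energy $\epsilon_i(a_i)$ and moment $\mu\mathbf s_i(a_i)$, where $|\mathbf s_i|\le1$. A configuration $a$ has energy

$$E=\sum_i\epsilon_i+\sum_{i<j}V_{ij},\qquad V_{ij}=J_{ex}\,\delta_{r_{ij},1}\,\mathbf s_i\cdot\mathbf s_j+D\,\frac{\mathbf s_i\cdot\mathbf s_j-3(\mathbf s_i\cdot\hat{\mathbf r}_{ij})(\mathbf s_j\cdot\hat{\mathbf r}_{ij})}{r_{ij}^3}.\tag{1}$$

For $\mathrm{Dy_2Ti_2O_7}$ this is the standard dipolar spin ice model, with $\mathbf s_i$ a unit vector along the local [111] axis, $\mu=10\mu_B$, $J_{ex}=3.72$ K and $D=1.41$ K [13]. For $\mathrm{Tb_2Ti_2O_7}$ we keep all thirteen levels and leave the CF arbitrary, so that $\mu=9\mu_B$ and $D=1.09$ K. Following Ref. [14], we obtain the exchange from the difference between the Weiss temperatures of pure and dilute samples. The values in Ref. [5] give $7J_{ex}/3=(17.9-7.4)$ K, or $J_{ex}=4.5$ K.

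The configurations evolve with any rates $W$ that obey detailed balance with respect to $\pi(a)=e^{-\beta E}/Z$. For a transition $e$ between $a$ and $a'$, counted once, write $w_e=\pi(a)W(a\to a')$ and $\nabla f=f(a')-f(a)$. With the lattice held at temperature $T$, the longest relaxation time of the whole spin system is

$$\tau_s=\max_{\langle f\rangle=0}\frac{\langle f^2\rangle}{\mathcal E(f)},\qquad \mathcal E(f)=\sum_e w_e(\nabla f)^2 .\tag{2}$$

Let $\tau_0$ be the longest relaxation time of one ion when all the others are frozen in any configuration. A strong local field need not increase it: for Ising spins with Metropolis or heat bath rates, $\tau_0$ never exceeds the attempt time. Applying the same variational principle to each ion and summing gives

$$\sum_i\big\langle(f-\langle f\rangle_i)^2\big\rangle\le\tau_0\,\mathcal E(f),\tag{3}$$

where $\langle\cdot\rangle_i$ is the thermal average over ion $i$ with the others fixed. Transitions involving several ions only increase the right side.

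Our first result compares $\tau_s$ with $\tau_0$. Choose any constants $\kappa_{ij}=\kappa_{ji}>0$, and form the matrix $L(a)$ with zero diagonal and entries $L_{ij}=\kappa_{ij}e^{-\beta V_{ij}}-1$. Let $\Lambda$ be its largest eigenvalue, maximized over configurations. For arbitrary $\epsilon_i$ and $V_{ij}$, provided $\Lambda<1$,

$$\tau_s\le\frac{\tau_0}{1-\Lambda}.\tag{4}$$

For Ising spins and $\kappa_{ij}=1/\cosh\beta V_{ij}$, this is the criterion of Ref. [9], obtained there with Lorentzian polynomials. Our proof combines a Bochner-type identity [15] with a duality step in the manner of Hörmander [16].

Let $E_i=\epsilon_i+\sum_{j\ne i}V_{ij}$. For a function $u(a)$, let $A_iu$ be $u$ minus its *unweighted* average over $a_i$. The $A_i$ are commuting orthogonal projections with respect to the unweighted sum over configurations. Define $y_i=e^{\beta E_i}A_iu$. Since $E-E_i$ does not depend on $a_i$,

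$$\langle y_i\rangle_i=0,\qquad \Big\langle u\sum_iy_i\Big\rangle=\frac1Z\sum_{i,a}e^{-\beta(E-E_i)}(A_iu)^2 .$$

The linear map $u\mapsto\sum_iy_i$ thus has only the constants in its kernel, and its values have zero mean. Counting dimensions shows that every $f$ with $\langle f\rangle=0$ can be written as $\sum_iy_i$.

For $i\neq j$, the energy $E-E_i-E_j+V_{ij}$ depends on neither $a_i$ nor $a_j$. Its Boltzmann factor commutes with both projections, so

$$\big\langle e^{-\beta V_{ij}}y_iy_j\big\rangle=\frac1Z\sum_a e^{-\beta(E-E_i-E_j+V_{ij})}(A_iA_ju)^2\ge0 .$$

Hence $\langle y_iy_j\rangle\ge-\langle L_{ij}y_iy_j\rangle$, and summation gives $\langle f^2\rangle\ge(1-\Lambda)\sum_i\langle y_i^2\rangle$. The Cauchy-Schwarz inequality and Eq. (3) now yield

$$\langle f^2\rangle=\sum_i\big\langle(f-\langle f\rangle_i)\,y_i\big\rangle\le\big[\tau_0\mathcal E(f)\big]^{1/2}\left[\frac{\langle f^2\rangle}{1-\Lambda}\right]^{1/2},$$

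which proves Eq. (4).

To evaluate $\Lambda$, we write $L_{ij}=-\beta V_{ij}+\rho_{ij}$. We first find a temperature $T_1>0$ such that

$$\sum_{i\ne j}V_{ij}y_iy_j\ge-T_1\sum_i|\mathbf v_i|^2\ge-T_1\sum_iy_i^2\tag{5}$$

for all real $y_i$, where $\mathbf v_i=y_i\mathbf s_i$. We use Onsager's device of spreading each dipole uniformly over a ball [17], but choose the radius $R=\sqrt3/2$, so that nearest neighbors overlap and no other pairs do. Two uniformly charged balls of unit charge at distance $zR\le2R$ have the interaction energy

$$\Phi=\frac1R\Big(\frac65-\frac{z^2}2+\frac{3z^3}{16}-\frac{z^5}{160}\Big).$$

The tensor coupling two spread dipoles is minus the Hessian of $\Phi$. With $\sigma=R^{-3}=8/(3\sqrt3)$, it equals $\sigma I$ at zero distance and $(\sigma-\frac{25}{27})I-\frac79\hat{\mathbf r}\hat{\mathbf r}$ at unit distance. For all more distant pairs it equals the point dipole tensor. The total energy of the balls, including their self-energies, is the integral of a squared field and is nonnegative for every sample. Dropping it leaves

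$$\sum_{i\ne j}V_{ij}y_iy_j\ge-\sigma D\sum_i|\mathbf v_i|^2+\sum_{\rm tetrahedra}Q,\qquad Q=\lambda\sum_{i\ne j}\mathbf v_i\cdot\mathbf v_j-\nu\,\Omega .$$

Here $\lambda=J_{ex}+(\frac{52}{27}-\sigma)D$, $\nu=\frac{20}9D$, and $\Omega=\sum_{i\ne j}(\mathbf v_i\cdot\hat{\mathbf r}_{ij})(\mathbf v_j\cdot\hat{\mathbf r}_{ij})$. The sums in $Q$ and $\Omega$ run over one tetrahedron, with $\mathbf v_i=0$ on vacant sites.

Let the corners lie along $\mathbf e_i=(1,1,1),(1,-1,-1),(-1,1,-1),(-1,-1,1)$. Any four vectors can be written as $\mathbf v_i=\frac12(\mathbf c+P\mathbf e_i)$, with $P$ a $3\times3$ matrix. Then $\sum\mathbf v_i=2\mathbf c$ and $\sum|\mathbf v_i|^2=|\mathbf c|^2+\mathrm{tr}\,PP^T$. Expanding the six bonds gives

$$\Omega=|\mathbf c|^2+\tfrac12\sum|\mathbf v_i|^2-\tfrac12\sum_{\rm cyclic}\big[(c_x-P_{yz}-P_{zy})^2+(P_{yy}+P_{zz})^2+P_{xx}^2\big].$$

Therefore $Q\ge(4\lambda-\nu)|\mathbf c|^2-(\lambda+\nu/2)\sum|\mathbf v_i|^2$, and $4\lambda>\nu$ for Tb. For Ising spins, $\mathbf v_i=v_i\mathbf e_i/\sqrt3$, and we have instead $Q=\frac13(2\nu-\lambda)[(\sum v_i)^2-\sum v_i^2]$, with $2\nu>\lambda$ for Dy. Each ion belongs to two tetrahedra, so Eq. (5) holds with

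$$T_1^{\rm Tb}=\sigma D+2\lambda+\nu<13.95\ {\rm K},\qquad T_1^{\rm Dy}=\sigma D+\tfrac23(2\nu-\lambda)<3.51\ {\rm K}.$$

Frustration strengthens the bound, since the six exchange bonds of a Tb ion contribute only $2J_{ex}$.

The remainder $\rho$ is absolutely summable. Suppose $|\beta V_{ij}|\le\delta$, and take $\kappa_{ij}=\delta/\sinh\delta$. The function $\kappa e^\phi-1-\phi$ is convex, equals $\delta\coth\delta-1\le\delta^2/3$ at $\phi=\pm\delta$, and is at least $\ln\kappa\ge-\delta^2/6$. Thus $|\rho_{ij}|\le\delta^2/3$. For Ising spins, $\kappa_{ij}=1/\cosh\beta V_{ij}$ gives $L_{ij}=-\tanh\beta V_{ij}$ and the better bound $|\rho_{ij}|\le|\beta V_{ij}|^3/3$.

For nearest neighbors, $|V_{ij}|\le J_{ex}+D=5.59$ K for Tb and $|V_{ij}|=(5D-J_{ex})/3=1.11$ K for Dy. For all other pairs, $|V_{ij}|\le2D/r_{ij}^3$ with $r_{ij}\ge\sqrt3$. Since $r^{-6}$ is subharmonic, its value at an ion is at most its average over a ball of radius $1/2$ about that ion. These balls are disjoint, so the distant ions satisfy

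$$\sum_j r_{ij}^{-6}\le\frac6\pi\int_{r>\sqrt3-1/2}\frac{d^3r}{r^6}=\frac{8}{(\sqrt3-1/2)^3}<4.28,\qquad \sum_jr_{ij}^{-9}<\frac{4.28}{3\sqrt3}.$$

Bounding the norm of $\rho$ by its largest absolute row sum, we obtain

$$\Lambda_{\rm Tb}\le\frac{13.95\ \rm K}{T}+\Big(\frac{8.33\ \rm K}{T}\Big)^2,\qquad \Lambda_{\rm Dy}\le\frac{3.51\ \rm K}{T}+\Big(\frac{2.08\ \rm K}{T}\Big)^3.\tag{6}$$

These bounds contain no reference to the field, the dilution, or the size and shape of the sample.

The Tb bound improves if only the two lowest doublets are kept and are approximated by combinations of $|\pm4\rangle$ and $|\pm5\rangle$ [14]. The angular momentum does not connect the positive and negative pairs. Within a pair, $|\langle\mathbf J\rangle|^2=\frac14(9+\cos\vartheta)^2+\frac{11}2\sin^2\vartheta<27$, where $\vartheta$ is the Bloch angle. Hence $|\mathbf s_i|^2<3/4$, and both temperatures in $\Lambda_{\rm Tb}$ may be multiplied by $3/4$. Table I collects the results. The Dy bound remains finite down to 4.1 K, close to where the measured relaxation time begins its steep rise [2].

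**TABLE I.** Upper bounds on $\tau_s/\tau_0$ from Eqs. (4) and (6).

| | 15 K | 20 K | 25 K | 30 K |
|---|---|---|---|---|
| $\mathrm{Dy_2Ti_2O_7}$ | 1.32 | 1.22 | 1.17 | 1.14 |
| $\mathrm{Tb_2Ti_2O_7}$, arbitrary CF | none | 7.8 | 3.1 | 2.2 |
| $\mathrm{Tb_2Ti_2O_7}$, two doublets | 7.8 | 2.7 | 2.0 | 1.7 |

We now consider the proposed domains. Let $\mathcal A$ be any set of configurations with equilibrium probability at most $1/2$, for example those in which a given region is reversed. A function that vanishes outside $\mathcal A$ has $\langle f\rangle^2\le\langle f^2\rangle/2$, and hence $\mathcal E(f)\ge\langle f^2\rangle/2\tau_s$. Starting from equilibrium within $\mathcal A$, the probability of remaining there for a time $t$ is therefore at most $e^{-t/2\tau_s}$. No such arrangement of spins is long-lived.

The data require much more slowing than Table I allows, if the dilute samples are a fair measure of $\tau_0$. Dispersion below 1 Hz corresponds to times above 0.16 s. With an isothermal lattice at $T\ge20$ K, this would require $\tau_0>20$ ms for Tb. Such an ion loses more than 60% of its relaxing susceptibility at 10 Hz, whereas the dilute samples lose essentially none [5]. For Dy, a 22% increase in a relaxation time changes the fractional loss $\omega^2\tau^2/(1+\omega^2\tau^2)$ by less than a factor of 1.5. That cannot turn a negligible loss into a substantial one.

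To find what can relax slowly, we allow the lattice temperature to vary. Divide the lattice and sample holder into any number $n$ of nodes, which may be regions of space or groups of phonon modes. Node $\alpha$ has heat capacity $C_\alpha>0$ and temperature $T(1+\eta_\alpha)$. The conductance matrix $K$ includes the links to the cryostat and is symmetric and positive definite. Each transition $e$ exchanges energy with one node of the sample and obeys detailed balance at that node's temperature, $T(1+\eta_e)$.

A small field $h\propto e^{-i\omega t}$ changes $E$ by $-hM$, where $M(a)=-\partial E/\partial H$. Write the probabilities as $\pi(1+f)$. To first order, the net probability current along $e$ and the heat balance are

$$j_e=-w_e\big[\nabla(f-\beta hM)-\beta\eta_e\nabla E\big],\qquad C_\alpha\dot\eta_\alpha=-(K\eta)_\alpha-\beta\sum_{e\in\alpha}j_e\nabla E .$$

For states $X=(f,\eta)$ with $\langle f\rangle=0$, define two positive definite forms,

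$$(X,X)=\langle f^2\rangle+\sum_\alpha C_\alpha\eta_\alpha^2,\qquad \mathcal D(X,X)=\sum_ew_e(\nabla f-\beta\eta_e\nabla E)^2+\eta\cdot K\eta .$$

The master equation states that $\langle g\dot f\rangle=\sum_ej_e\nabla g$ for every $g$. Adding the heat balance gives $(Y,\dot X)=-\mathcal D(Y,X-\beta hX_M)$ for every $Y$, where $X_M=(M-\langle M\rangle,0)$. Define the operator $\mathcal T$ by $\mathcal D(Y,\mathcal TX)=(Y,X)$. Its eigenvalues are the relaxation times of the coupled system, and $\mathcal T\dot X=-X+\beta hX_M$. Consequently

$$\chi(\omega)=\chi_V+\beta\big(X_M,(1-i\omega\mathcal T)^{-1}X_M\big),\tag{7}$$

where $\chi_V=\langle\partial M/\partial H\rangle$ is the Van Vleck term. The isothermal susceptibility is $\chi_T=\chi(0)$.

Consider the states $(f,0)$ and their orthogonal complement with respect to $\mathcal D$. The complement has dimension $n$. It consists of the states $(f_\eta,\eta)$ in which the spins are stationary for the temperature profile $\eta$. Choose bases $F_k$ and $S_m$ of these two subspaces, each orthonormal for $\mathcal D$ and orthogonal for $(\cdot,\cdot)$. Expanding $\mathcal TX$ in the combined basis gives the exact decomposition

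$$\mathcal TX=\sum_kF_k\,(F_k,X)+\sum_{m=1}^nS_m\,(S_m,X)\equiv\mathcal T_{\rm spin}X+\mathcal T_{\rm th}X .\tag{8}$$

The nonzero eigenvalues $(F_k,F_k)$ of $\mathcal T_{\rm spin}$ are the isothermal spin relaxation times, so $0\le\mathcal T_{\rm spin}\le\tau_s$. Those of $\mathcal T_{\rm th}$, $t_m=(S_m,S_m)$, are the time constants of the thermal network, with the heat stored and conducted by the stationary spins included.

By Weyl's inequality, the $m$th longest time of the coupled system lies between $t_m$ and $t_m+\tau_s$, where $t_1\ge\dots\ge t_n$. All remaining times are at most $\tau_s$. Moreover,

$$(1-i\omega\mathcal T)^{-1}-(1-i\omega\mathcal T_{\rm th})^{-1}=i\omega\,(1-i\omega\mathcal T)^{-1}\,\mathcal T_{\rm spin}\,(1-i\omega\mathcal T_{\rm th})^{-1},$$

and both inverses have norm at most one because the operators $\mathcal T$ and $\mathcal T_{\rm th}$ are self-adjoint. Equations (4) and (7) then give our second result,

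$$\left|\chi(\omega)-\chi_T-\sum_{m=1}^n\frac{i\omega t_m\,\Delta_m}{1-i\omega t_m}\right|\le\frac{\omega\tau_0}{1-\Lambda}\,(\chi_T-\chi_V),\tag{9}$$

with $\Delta_m=\beta(X_M,S_m)^2/t_m$. The error is independent of the heat capacities, the conductances and the geometry.

The size of the thermal term follows from the state $U$ with $f=\beta(E-\langle E\rangle)$, $\eta=1$ in the sample and $\eta=0$ outside it. All its spin currents vanish, so it lies in the span of the $S_m$. Its norm is $(U,U)=C_s+C_L$, the spin plus lattice heat capacity of the sample. Also, $\mathcal D(U,U)=K_0$ is the total conductance out of the sample, and $(X_M,U)=T\,\partial\langle M\rangle/\partial T$. Projection onto $U$ and the Rayleigh principle give

$$\sum_m\Delta_m\ge\Delta\chi\equiv\frac{T\,(\partial\langle M\rangle/\partial T)^2}{C_s+C_L},\qquad t_1\ge\frac{C_s+C_L}{K_0}.\tag{10}$$

Both are equalities for a single node. At most one mode is then slower than $\tau_s$, and Eq. (9) takes the Casimir-du Pré form [10], with $\chi_S=\chi_T-\Delta\chi$ the adiabatic susceptibility of spins and lattice together.

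A single node already gives the behavior reported in Ref. [5]. The step $\Delta\chi$ vanishes at $H=0$. For $1/t_1\ll\omega\ll1/\tau_s$, $\chi'$ stays at $\chi_S$, while the thermal part of $\chi''$ grows as $\Delta\chi/\omega t_1$ with decreasing frequency. The Cauchy-Schwarz inequality gives

$$\Delta\chi\le(\chi_T-\chi_V)\,\frac{C_s}{C_s+C_L}.\tag{11}$$

Dilution reduces $C_s$ in proportion to the concentration $x$, while $C_L$ remains of the same order. The relative step therefore disappears with either Y or Lu. This happens even for noninteracting ions, so it is not evidence of correlations.

For independent Ising ions with any distribution of axes, $C_s=H^2\chi_T/T$ and Eq. (11) is an equality. It can be rewritten as

$$\frac1{\chi_S}=\frac1{\chi_T}+\frac{H^2}{TC_L}.$$

The last term is positive and decreases with $T$, so the maximum of $\chi_S$ is smaller than that of $\chi_T$ and lies at a higher temperature, as observed.

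We can estimate the magnitudes without fitting. The measured lattice term of $\mathrm{Dy_2Ti_2O_7}$, $C_L/T^3=4.85\times10^{-4}$ J K$^{-4}$ per mole of Dy [18], gives $C_L\approx0.47$ per ion at 20 K. For a powder of independent Dy ions at 5 T and 20 K, $b=\mu H/T=1.68$ and $C_s=b^{-1}\int_0^bz^2\,\mathrm{sech}^2z\,dz=0.29$. The step is then 38% of $\chi_T$ at $x=1$ and 0.6% at $x=0.01$.

For Tb we use the same $C_L$, a Schottky term for two doublets 20 K apart, and the Curie-Weiss law with $p=9.5$ and $\theta_W=-17.9$ K [5]. The field then adds $c_H=p^2\mu_B^2H^2T/[3(T-\theta_W)^3]$ to $C_s$, and $\Delta\chi/\chi_T=c_H/(C_s+C_L)$. At 5 T this is 16% at 20 K and 23% at 15 K. The estimate neglects saturation, but it is close to the measured 20% reduction of the peak at 0.5 Hz.

The time scale depends on the mounting, which Ref. [5] does not specify. As an illustration, a sphere of $\mathrm{Tb_2Ti_2O_7}$ of radius 1 mm has $C_s+C_L\approx7\times10^{-4}$ J/K at 20 K. Helium gas of conductivity 0.026 W m$^{-1}$K$^{-1}$ gives $K_0\approx3\times10^{-4}$ W/K, and so $t_1\approx2$ s. Such a sample is adiabatic at 10 Hz and isothermal in a dc measurement lasting $10^2$ s.

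Equations (4)-(11) are exact within the model, while these magnitudes are estimates. Their application to the materials rests on two assumptions. First, Eq. (1) uses isotropic exchange and keeps only the diagonal part of the interactions in the energy. This is standard for Dy, but it omits the mixing of CF levels by interactions in Tb. Second, individual ions must not be far slower in the pure compounds than in the dilute ones. Both can be bypassed by a direct test. Changing the thermal contact should shift the dispersion in frequency while leaving $\Delta\chi$ unchanged. The sample temperature should also oscillate, by about 1.5 mK for $\mathrm{Dy_2Ti_2O_7}$ at 5 T and 20 K with a 10 Oe drive, which could be sought with the method of Ref. [12].

Our results support the suggestion of Ueland *et al.* that slow relaxation is generic in polarized paramagnets, but trace it to the magnetocaloric coupling between magnetization and heat. Equations (4) and (9) hold for any lattice and any pair interaction. They can therefore be used in other frustrated and molecular magnets to decide, from the interaction constants and single-ion rates, whether an observed relaxation is too slow to be cooperative.

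**ACKNOWLEDGEMENTS**

All measurements on the titanates quoted here are due to the authors cited. No new experiments or simulations are reported.
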